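\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^{n+1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Single layer potentials and Lipschitz graphs]{A short proof of the quantitative rectifiability criterion for the gradient of the single layer potential}
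\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Radon measure on $\RN$ with growth of degree $n$ which is close to a hyperplane in a small ball $B$ with $\mu(B)\approx r(B)^n$. Let $T\mu$ be the gradient of its single layer potential for a divergence form elliptic operator with H\"older coefficients. Puliatti, extending a theorem of Girela-Sarri\'on and Tolsa, showed that if $T\mu$ has small mean oscillation on $B$, then a fixed portion of $\mu|_B$ lies on a uniformly rectifiable set. We give a direct proof, made of one compactness lemma and one stopping time argument on the dyadic cubes of $\R^n$. It uses neither the theorem of Girela-Sarri\'on and Tolsa nor the solution of the David--Semmes problem. It also gives more: all of $\mu|_B$ except an arbitrarily small fraction lies on one Lipschitz graph of small slope.
\end{abstract}

\maketitle
\tableofcontents

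\section{Introduction}

In the work \cite{Pu}, Puliatti proved that a flat measure has a uniformly rectifiable piece as soon as the gradient of its single layer potential is almost constant. The case of the Laplacian is due to Girela-Sarri\'on and Tolsa \cite{GT}. These criteria are the geometric input in the solution of the two-phase problem for harmonic measure \cite{AMTV} and for elliptic measure \cite{Pu}. The purpose of this article is to give a short and self-contained proof of the criterion of \cite{Pu}.

Let $n\geq2$, and let $A$ be a real, possibly non-symmetric, $(n+1)\times(n+1)$ matrix function on $\RN$. We assume that for some $\Lambda\geq1$, $C_h>0$ and $\alpha\in(0,1)$, and for all $x,y,\xi,\xi'\in\RN$,
\begin{equation}\label{eq:A}
\langle A(x)\xi,\xi\rangle\geq\Lambda^{-1}|\xi|^2,\qquad
\langle A(x)\xi,\xi'\rangle\leq\Lambda|\xi||\xi'|,\qquad
|A(x)-A(y)|\leq C_h|x-y|^\alpha .
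\end{equation}
Let $\E(x,y)$ be the fundamental solution of $L_A=-\Div(A\nabla\,\cdot\,)$ and let $K(x,y)=\nabla_x\E(x,y)$. For a Radon measure $\mu$ with compact support we put
\[
T_t\mu(x)=\int_{|x-y|>t}K(x,y)\,d\mu(y),\qquad T\mu(x)=\lim_{t\to0}T_t\mu(x).
\]
The norm of $T_\mu$ on $L^2(\mu)$ is the supremum over $t>0$ of the norms of $f\mapsto T_t(f\mu)$. When $A\equiv Id$, this operator is a multiple of the $n$-dimensional Riesz transform.

For an open ball $B$ of radius $r(B)$ and for $s>0$, we set
\[
P_{\mu,s}(B)=\sum_{j\geq0}2^{-js}\frac{\mu(2^jB)}{r(2^jB)^n},\qquad
\beta_{\mu,1}(B)=\inf_L\frac1{r(B)^n}\int_B\frac{\dist(x,L)}{r(B)}\,d\mu(x),
\]
where $L$ ranges over the hyperplanes. We write $m_{\mu,B}(f)$ for the $\mu$-average of $f$ on $B$. Our result is the following.

\begin{theor}\label{thm:main}
Let $n\geq2$, let $A$ satisfy \eqref{eq:A}, and let $0<\tilde\alpha<\alpha$, $0<\tau<1$ and $C_0,C_1,D>0$. There are $\lambda,\delta,\ve>0$ with the following property. Let $\mu$ be a Radon measure on $\RN$ with $\diam(\supp\mu)\leq D$, and let $B$ be an open ball such that:
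\begin{enumerate}
\item $r(B)\leq\lambda$.
\item $C_0^{-1}r(B)^n\leq\mu(B)\leq C_0r(B)^n$.
\item $P_{\mu,\tilde\alpha}(B)\leq C_0$, and $\mu(B(x,r))\leq C_0r^n$ whenever $x\in B$ and $0<r\leq r(B)$.
\item $\|T_{\mu|_B}\|_{L^2(\mu|_B)\to L^2(\mu|_B)}\leq C_1$ and $T(\chi_{2B}\mu)\in L^2(\mu|_B)$.
\item $\beta_{\mu,1}(B)\leq\delta$.
\item $\int_B|T\mu-m_{\mu,B}(T\mu)|^2\,d\mu\leq\ve\,\mu(B)$.
\end{enumerate}
Then there is a Lipschitz graph $\Gamma$ over a hyperplane, with Lipschitz constant at most $1-\tau$, such that
\[
\mu(B\cap\Gamma)\geq\tau\mu(B).
\]
The constants $\delta$ and $\ve$ depend only on $n,\Lambda,\alpha,C_h,C_0,\tau$, and $\lambda$ depends only on $n,\Lambda,\alpha,C_h,\tilde\alpha,D$. The statement also holds for $\tilde\alpha=\alpha$, with $\lambda=1$, if $\delta$ and $\ve$ may depend on $D$ as well.
\end{theor}

Lipschitz graphs are uniformly $n$-rectifiable. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.2]{Pu}, which provides a uniformly rectifiable $\Gamma$ for some $\tau>0$ and for $\tilde\alpha=\alpha/2^{n+1}$. The exponent $\tilde\alpha=\alpha$ was left as a question there. The dependence on the diameter of the support is not displayed in that statement, but it enters its proof (see \cite[Lemmas 2.1 and 5.6]{Pu}). We show in Section \ref{sec:diam} that it cannot be dropped.

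Hypothesis (6) presupposes that the principal value $T\mu$ exists $\mu$-a.e.\ in $B$. This is automatic by \cite[Theorem 1.1]{Pu}, but we do not need that result. We only use that $T(\chi_B\mu)$ is a weak limit in $L^2(\mu|_B)$ of a sequence of truncations. Such limits exist by (4), and the theorem holds with any of them in place of the principal value.

The proofs in \cite{GT} and \cite{Pu} use the David--Mattila lattice, a periodization and a smoothing of the measure, a variational argument and a maximum principle. They end by invoking the solution of the David--Semmes problem by Nazarov, Tolsa and Volberg \cite{NTV}, or its elliptic version \cite{PPT}. In \cite{Pu} the matrix must also be reflected and periodized, and estimates from homogenization are needed. Later, Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT} obtained a version for rougher coefficients by comparing $T$ with the Riesz transform and then applying \cite{GT}; see also \cite{MMP}. For the Riesz transform, Tolsa \cite{To2} has weakened the flatness hypothesis and replaced the periodization by arguments with harmonic measure, which he combines with the results of \cite{DT}.

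None of these results is used here. Besides textbook analysis, we need only the size bound for $\E$ and the interior Schauder estimate. The idea is that the component of the Riesz transform normal to a plane is a nonlocal elliptic operator of order one applied to the height over that plane. So flatness improves from one scale to the next, provided that the projection of $\mu$ is nearly uniform at that scale. By Littlewood--Paley theory, this proviso fails only a bounded number of times above most points. The regions of low density, which are the main difficulty in \cite{GT,Pu}, are harmless here because they lie above disjoint cubes of $\R^n$.

Several ingredients have clear precedents. Improvement of flatness by blow-up goes back to De Giorgi and to Allard \cite{Al}, and the normal component of the Riesz transform was used to measure the flatness of Lipschitz graphs in \cite{To1}. The closest earlier argument is in OpenAI's preprint \cite{OA} on the David--Semmes problem in higher codimension. It contains the scheme of our Key Lemma: normalize the heights, bound their fractional energy, and show that the limit is affine by a Liouville theorem (compare \cite{DSV}). In \cite{OA} the measures are Ahlfors--David regular, the limit measure is identified by a rigidity lemma for reflectionless measures, and the conclusion comes from the bilateral weak geometric lemma. Here there is no lower regularity. We control the limit measure by counting the non-uniform scales of the projection, and we obtain a decay inequality with a square summable error by normalizing the test functions in energy rather than in Lipschitz norm. Lemma \ref{lem:bessel} is the corresponding variant of the Riesz system estimate of \cite[Section 14]{NTV}. Stopping at low density and at large slope, and bounding the slopes by a square function, are ideas of David and Semmes \cite{DS} and L\'eger \cite{Le}. The freezing of the coefficients follows \cite{KS,CMT,MMPT}.

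\subsection*{The structure of the work}
\textit{Section \ref{sec:prel}} collects the kernel estimates and two square function bounds. In \textit{Section \ref{sec:main}} we reduce Theorem \ref{thm:main} to a Main Lemma on kernels with constant coefficients. \textit{Section \ref{sec:key}} contains the Key Lemma on the improvement of flatness. We iterate it in \textit{Section \ref{sec:stop}} and construct the graph in \textit{Section \ref{sec:end}}. The final \textit{Section \ref{sec:diam}} is an example, and it is not part of the proof.

\section{Preliminaries and notation}\label{sec:prel}

The constants $C$, and those implicit in $\lesssim$ and $\approx$, may depend on $n,\Lambda,\alpha,C_h,C_0$ and on the constant $C_2$ below. Any further dependence is indicated.

We write $y=(y',y_{n+1})\in\R^n\times\R$ and $\pi(y)=y'$, and we denote by $\pi\sharp\sigma$ the image of a measure $\sigma$ under $\pi$. Dyadic cubes are the usual half-open dyadic cubes \emph{of $\R^n$}. Such a cube $Q$ has center $c_Q$, side length $\ell(Q)$ and Lebesgue measure $|Q|$, and $MQ$ is the concentric closed cube of side $M\ell(Q)$. Weak convergence of measures is tested on continuous functions with compact support.

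A measure $\sigma$ on $\RN$ has \emph{growth $C_2$} if $\sigma(B(x,r))\leq C_2r^n$ for all $x$ and $r$. For such a measure and for $s>0$, we use the following bounds without comment:
\[
\int_{B(x,r)}|x-y|^{s-n}\,d\sigma(y)\lesssim_s r^s,\qquad
\int_{B(x,r)^c}|x-y|^{-n-s}\,d\sigma(y)\lesssim_s r^{-s}.
\]

\vspace{2mm}
\noindent{\bf The kernel.}
We call a function $k$ \emph{admissible} if $k(w)=|Sw|^{-n-1}$ for a symmetric matrix $S$ with eigenvalues in $[\Lambda^{-1/2},\Lambda^{1/2}]$. Let $\Phi_z$ be the fundamental solution for the constant matrix $A(z)$, and let $A_s=(A+A^T)/2$. Then $\Phi_z(w)=c_n(\det S)|Sw|^{1-n}$ with $S=A_s(z)^{-1/2}$. Hence
\begin{equation}\label{eq:const}
\nabla\Phi_z(w)=k_z(w)\,G_zw,\qquad |\nabla\Phi_z(w)-\nabla\Phi_y(w)|\lesssim|z-y|^\alpha|w|^{-n},
\end{equation}
where $k_z$ is admissible and $G_z$ is a matrix with $|G_z|+|G_z^{-1}|\lesssim1$.

We quote two facts. The first is the bound $|\E(x,y)|\lesssim|x-y|^{1-n}$ from \cite{HK}. The second is the Schauder estimate \cite[Theorem 8.32]{GiTr}: if $L_Au=\Div g$ in a ball $U$ of radius $d\leq R$, then
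\[
\|\nabla u\|_{L^\infty(\frac34U)}+d^\alpha\|\nabla u\|_{\dot C^\alpha(\frac34U)}
\lesssim_R d^{-1}\|u\|_{L^\infty(U)}+\|g\|_{L^\infty(U)}+d^\alpha\|g\|_{\dot C^\alpha(U)}.
\]
The next lemma is known (see \cite{KS,CMT,MMPT}), and we include its short proof.

\begin{lemm}\label{lem:kernel}
Let $0<|x-y|\leq R$. Then:
\begin{enumerate}[label=(\alph*)]
\item $|K(x,y)|\lesssim_R|x-y|^{-n}$.
\item $|K(x,y)-K(z,y)|\lesssim_R|x-z|^\alpha|x-y|^{-n-\alpha}$ if $2|x-z|\leq|x-y|$.
\item $|K(x,y)-\nabla\Phi_y(x-y)|\lesssim|x-y|^{\alpha-n}$ if $|x-y|\leq2$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a) and (b), apply the Schauder estimate to $\E(\cdot,y)$ in $U=B(x,\frac34|x-y|)$.

For (c), set $u=\E(\cdot,y)-\Phi_y(\cdot-y)$ and $g=\chi_{B(y,4)}(A-A(y))K(\cdot,y)$. Then $L_{A(y)}u=\Div g$ in $B(y,4)$ in the sense of distributions. The function $v=\Phi_y*\Div g$ solves the same equation. Since $n>1+\alpha$, (a) gives
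\[
|v(w)|\lesssim\int_{\RN}|w-\xi|^{-n}|\xi-y|^{\alpha-n}\,d\xi\lesssim|w-y|^{\alpha+1-n}.
\]
Thus $u-v$ is $L_{A(y)}$-harmonic in $B(y,4)$ and is bounded by $C$ near the boundary, hence everywhere in that ball. So $|u(w)|\lesssim|w-y|^{\alpha+1-n}$ there. Finally, $L_Au=\Div\big((A-A(y))\nabla\Phi_y(\cdot-y)\big)$ in $U$, and the Schauder estimate gives (c).
\end{proof}

\vspace{2mm}
\noindent{\bf Two square function estimates.}
For a Radon measure $\sigma$ on $\RN$ and $r>0$, put
\[
[\varphi]_\sigma^2=\iint\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{n+1}}\,d\sigma(x)\,d\sigma(y),\qquad
\|\varphi\|_{\sigma,r}^2=\|\varphi\|_{L^2(\sigma)}^2+r\,[\varphi]_\sigma^2 .
\]

\begin{lemm}\label{lem:bessel}
Let $M\geq1$. For each $Q$ in a family of dyadic cubes, let $B_Q\subset\RN$ be a ball of radius $M\ell(Q)$, centered on $\pi^{-1}(c_Q)$, with $\sigma(B_Q)\geq|Q|/M$. Let $\varphi_Q$ vanish outside $B_Q$ and satisfy $\int\varphi_Q\,d\sigma=0$ and $\|\varphi_Q\|_{\sigma,\ell(Q)}\leq1$. Then, for all real numbers $t_Q$ and all $f\in L^2(\sigma)$,
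\[
\Big\|\sum_Qt_Q\varphi_Q\Big\|_{L^2(\sigma)}^2\lesssim_M\sum_Qt_Q^2,\qquad
\sum_Q\Big|\int f\varphi_Q\,d\sigma\Big|^2\lesssim_M\|f\|_{L^2(\sigma)}^2 .
\]
\end{lemm}

\begin{proof}
The two inequalities are dual, so it suffices to prove the first one for finite sums. Let $g_i=\sum t_Q\varphi_Q$ and $s_i^2=\sum t_Q^2$, both sums being over the cubes with $\ell(Q)=2^{-i}$. The balls of one generation have bounded overlap, so $[g_i]_\sigma^2\lesssim_M2^is_i^2$. If $\ell(P)=2^{-j}$, the cancellation of $\varphi_P$ gives
\[
\Big|\int g_i\varphi_P\,d\sigma\Big|^2\leq\frac1{\sigma(B_P)}\iint_{B_P\times B_P}|g_i(x)-g_i(y)|^2\,d\sigma(x)\,d\sigma(y)\lesssim_M2^{-j}[g_i]_{\sigma|_{B_P}}^2 .
\]
Summing over these $P$ and using Cauchy--Schwarz, we get $|\int g_ig_j\,d\sigma|\lesssim_M2^{(i-j)/2}s_is_j$. It remains to sum over $i\leq j$.
\end{proof}

Let $\Psi_M(Q)$ be the class of functions $\psi$ on $\R^n$ supported in $MQ$, with $\Lip(\psi)\leq1/\ell(Q)$ and $\int\psi\,dx=0$. If $\sigma$ is Lebesgue measure on $\R^n\times\{0\}$, they satisfy $\|\psi\|_{\sigma,\ell(Q)}\lesssim_M|Q|^{1/2}$. Therefore
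\begin{equation}\label{eq:LP}
\Big\|\sum_Qt_Q\psi_Q\Big\|_{L^2(\R^n)}^2\lesssim_M\sum_Qt_Q^2|Q|\qquad\text{whenever }\psi_Q\in\Psi_M(Q).
\end{equation}
We measure how far a finite signed measure $\nu$ on $\R^n$ is from being uniform near $Q$ by
\[
\omega_\nu(Q)=\sup_{\psi\in\Psi_M(Q)}\frac1{|Q|}\Big|\int\psi\,d\nu\Big| .
\]

\begin{lemm}\label{lem:weak}
Let $\mathcal S\nu=\big(\sum_Q\omega_\nu(Q)^2\chi_Q\big)^{1/2}$, the sum being over all dyadic cubes. If $\nu$ is finite and positive, then $|\{\mathcal S\nu>t\}|\lesssim_M\|\nu\|/t$ for all $t>0$.
\end{lemm}

\begin{proof}
The operator $\mathcal S$ is sublinear, and it is bounded on $L^2(\R^n)$ by the dual form of \eqref{eq:LP}. Take the Calder\'on--Zygmund decomposition $\nu=g\,dx+\sum_Ib_I$ at height $t$. Here $\|g\|_{L^2}^2\lesssim t\|\nu\|$, the measure $b_I$ is concentrated on the dyadic cube $I$ and has zero total mass, $\sum|I|\leq\|\nu\|/t$, and $\sum\|b_I\|\leq2\|\nu\|$.

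We have $\omega_{b_I}(Q)|Q|\lesssim\|b_I\|\ell(I)/\ell(Q)$, and $\omega_{b_I}(Q)=0$ unless $MQ$ meets $I$. The cubes of the latter kind with $\ell(Q)\leq\ell(I)$ lie in $3MI$, and there are at most $C(M)$ of them in each coarser generation. Hence $\int_{(3MI)^c}\mathcal Sb_I\,dx\lesssim_M\|b_I\|$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{The Main Lemma}\label{sec:main}

Let $\sigma$ have compact support and growth $C_2$. For an admissible $k$ and a Lipschitz function $\varphi$, we consider the absolutely convergent integral
\[
\RR_k(\sigma,\varphi)=\frac12\iint k(x-y)\,(x-y)\,\big(\varphi(x)-\varphi(y)\big)\,d\sigma(x)\,d\sigma(y)\in\RN .
\]
This is the weak form of a Riesz transform of $\sigma$. A \emph{test function} in a ball is a Lipschitz function $\varphi$ supported in that ball with $\int\varphi\,d\sigma=0$.

\begin{lemm}[Main Lemma]\label{lem:main}
Given $C_2>0$ and $0<\kappa<1/10$, there are $\delta,\ve>0$, depending only on these numbers and on $n,\Lambda,\alpha$, with the following property. Let $\sigma$ be a Radon measure concentrated on a ball $B$ of radius $1$, and let $f\in L^2(\sigma;\RN)$. Assume that:
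\begin{enumerate}[label=(\alph*)]
\item $\sigma$ has growth $C_2$.
\item $\int|y_{n+1}|\,d\sigma(y)\leq\delta$ and $\int|f|^2\,d\sigma\leq\ve$.
\item Whenever $B(z,2\sqrt r)\subset B$, there is an admissible $k$ such that all test functions $\varphi$ in $B(z,r)$ satisfy
\[
|\RR_k(\sigma,\varphi)|\leq C_2\Big|\int f\varphi\,d\sigma\Big|+C_2\,r^{\alpha/4}\,r^{n/2}\|\varphi\|_{\sigma,r}.
\]
\end{enumerate}
Then the graph $\Gamma$ of some $3\kappa$-Lipschitz function on $\R^n$ satisfies $\sigma(\RN\setminus\Gamma)\leq C\kappa$, with $C$ independent of $\kappa$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{thm:main} from the Main Lemma]
We begin with the mass outside $B$. Assume $\lambda\leq1$. Let $z\in B$, $s=\dist(z,B^c)$ and $|x-z|\leq s/2$. We claim that
\begin{equation}\label{eq:outside}
\int_{B^c}|K(x,y)-K(z,y)|\,d\mu(y)\lesssim\Big(\frac{|x-z|}s\Big)^\alpha .
\end{equation}
Hypothesis (3) gives $\int_{B^c}|y-z|^{-n-\alpha}\,d\mu(y)\lesssim s^{-\alpha}$, so Lemma \ref{lem:kernel}(b) with $R=4$ takes care of the region $|y-z|\leq4$. Next, $\supp\mu\subset2^jB$ for some $j$ with $2^jr(B)\approx D+2$, so $\|\mu\|\lesssim_DP_{\mu,\tilde\alpha}(B)\,r(B)^{-\tilde\alpha}$. By Lemma \ref{lem:kernel}(b) with $R=D+2$, the region $|y-z|>4$ contributes at most
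\[
C'C_0|x-z|^\alpha r(B)^{-\tilde\alpha}\leq C'C_0\lambda^{\alpha-\tilde\alpha}\big(|x-z|/s\big)^\alpha,
\]
where $C'=C'(n,\Lambda,\alpha,C_h,D)$. If $\tilde\alpha<\alpha$, we choose $\lambda$ with $C'\lambda^{\alpha-\tilde\alpha}\leq1$. If $\tilde\alpha=\alpha$, we take $\lambda=1$ and let all later constants depend on $D$. This proves \eqref{eq:outside}.

Now apply a rigid motion and dilate by $1/r(B)$, multiplying $\mu$ by $r(B)^{-n}$. This preserves \eqref{eq:A}, \eqref{eq:outside} and hypotheses (2)--(6). So we may assume that $r(B)=1$ and $\int_B|y_{n+1}|\,d\mu\leq2\delta$. Put $\sigma=\mu|_B$ and $f=T\mu-m_{\mu,B}(T\mu)$. Then $\sigma$ has growth $2^nC_0$ and $\int|f|^2d\sigma\leq C_0\ve$. We check (c) with $k=k_z$.

Let $\varphi$ be a test function in $B(z,r)$, where $B(z,2\sqrt r)\subset B$, and note that $\|\varphi\|_{L^1(\sigma)}\lesssim r^{n/2}\|\varphi\|_{\sigma,r}$. By (4), the functions $T_t\sigma$ are bounded in $L^2(\sigma)$, so their a.e.\ limit is also their weak limit. Set $H(x,y)=K(x,y)-\nabla\Phi_z(x-y)$. By the oddness of $\nabla\Phi_z$, \eqref{eq:outside} and the cancellation of $\varphi$,
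\[
\int f\varphi\,d\sigma-G_z\RR_{k_z}(\sigma,\varphi)=\lim_{t\to0}\iint_{|x-y|>t}H(x,y)\varphi(x)\,d\sigma(x)\,d\sigma(y)+O\big(r^{\alpha/2}\|\varphi\|_{L^1(\sigma)}\big).
\]
For $x,y\in B$, Lemma \ref{lem:kernel}(c) and \eqref{eq:const} give
\[
|H(x,y)|\lesssim\frac{(|x-y|+|y-z|)^\alpha}{|x-y|^n},\qquad|H(x,y)+H(y,x)|\lesssim|x-y|^{\alpha-n}.
\]
Let $U=B(z,2r)$ and $t<r$. In the part of the double integral over $U\times U$ we may, by symmetry, replace the integrand by
\[
\tfrac12H(x,y)\big(\varphi(x)-\varphi(y)\big)+\tfrac12\big(H(x,y)+H(y,x)\big)\varphi(x).
\]
By Cauchy--Schwarz, this part is at most a constant times
\[
r^\alpha[\varphi]_\sigma\Big(\iint_{U\times U}|x-y|^{1-n}\,d\sigma\,d\sigma\Big)^{1/2}+r^\alpha\|\varphi\|_{L^1(\sigma)}\lesssim r^\alpha r^{n/2}\|\varphi\|_{\sigma,r}.
\]
For $y\in B\setminus U$, the cancellation of $\varphi$ lets us replace $H(x,y)$ by $H(x,y)-H(z,y)$. Writing $d=|y-z|$ and using also Lemma \ref{lem:kernel}(b), we have
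\[
|H(x,y)-H(z,y)|\lesssim\min\big(d^{\alpha-n},\,r^\alpha d^{-n-\alpha}\big)\leq r^{\alpha/4}d^{\alpha/2-n}\qquad\text{for }x\in B(z,r).
\]
So this part is $\lesssim r^{\alpha/4}\|\varphi\|_{L^1(\sigma)}$, and (c) follows. Since $\sigma(B)\geq C_0^{-1}$, the Main Lemma with $\kappa$ small enough gives the theorem.
\end{proof}

\section{The Key Lemma and the improvement of flatness}\label{sec:key}

Fix $\kappa$ as in the Main Lemma. Let $\eta>0$ be a small parameter and, from now on, let
\[
M=1/\eta .
\]
Let $\sigma$ have compact support and growth $C_2$, and let $\nu=\pi\sharp\sigma$. Given a dyadic cube $Q$ and an affine function $a\colon\R^n\to\R$, put $h_a(y)=y_{n+1}-a(y')$ and $z(Q,a)=(c_Q,a(c_Q))$. We define
\begin{align*}
E(Q,a)&=\ell(Q)\int\frac{h_a(y)^2}{\big(\ell(Q)+|y-z(Q,a)|\big)^{n+3}}\,d\sigma(y),\\
W(Q,a)&=\big\{y\in\RN:\ y'\in MQ,\ |h_a(y)|>\ell(Q)\big\},\\
\gamma_k(Q,a)&=|Q|^{-1/2}\sup_\varphi|\RR_k(\sigma,\varphi)|,
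\end{align*}
where $\varphi$ ranges over the test functions in $B(z(Q,a),M\ell(Q))$ with $\|\varphi\|_{\sigma,\ell(Q)}\leq1$. The \emph{excess} $E$ is a squared $\beta_2$-number with tails, and $\gamma_k$ measures the oscillation of the Riesz transform. If $P$ is a child of $Q$ and $|\nabla a|\leq1$, then
\begin{equation}\label{eq:trivial}
E(P,a)\leq C_3E(Q,a)
\end{equation}
for a dimensional constant $C_3\geq1$. We denote by $\mathcal A(P,a)$ the compact set of affine functions $b$ with $|\nabla b-\nabla a|\leq\kappa$ and $|b(c_P)-a(c_P)|\leq\ell(P)$.

\begin{lemm}[Key Lemma]\label{lem:key}
The following holds for all $\eta$ small enough, depending only on $n,\Lambda,C_2,\kappa$. Suppose that
\[
\nu(Q)\geq\kappa|Q|,\quad|\nabla a|\leq1,\quad E(Q,a)\leq\eta,\quad\sigma(W(Q,a))\leq\eta|Q|,\quad\omega_\nu(Q)\leq\eta .
\]
Then, for every child $P$ of $Q$ and every admissible $k$,
\[
\min_{b\in\mathcal A(P,a)}E(P,b)\leq\tfrac34E(Q,a)+M\gamma_k(Q,a)^2 .
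\]
\end{lemm}

\begin{proof}
Suppose that there are counterexamples $\sigma_j,a_j,k_j$ with $\eta_j\to0$. The statement is invariant under translations, and under dilations if the measure is rescaled as an $n$-dimensional one. So we may assume that $Q=[-\frac12,\frac12)^n$, that $a_j(0)=0$, and that $P$ does not depend on $j$. Write $e_j^2$ and $\gamma_j$ for the values of $E(Q,a_j)$ and $\gamma_{k_j}(Q,a_j)$ computed with $\sigma_j$. Comparing the failure of the conclusion with \eqref{eq:trivial}, we get
\begin{equation}\label{eq:gamma}
e_j>0,\qquad\gamma_j^2\leq C_3\eta_je_j^2 .
\end{equation}
Passing to a subsequence, we have $a_j\to a$, $k_j\to k$ (that is, the matrices converge), and $\sigma_j\to\sigma_\infty$ weakly. We write $B_R=B(0,R)$, and we fix a continuous $\theta\colon[0,\infty)\to[0,1]$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

\vspace{2mm}
\noindent\textit{Step 1: the limit measure.}
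Since $e_j\to0$, the measure $\sigma_\infty$ is supported on the graph $V$ of $a$, which is a hyperplane through the origin. Since $\sigma_j(W(Q,a_j))\to0$, no mass escapes vertically above a compact subset of $\R^n$. Hence $\pi\sharp\sigma_j\to\pi\sharp\sigma_\infty$ weakly. By the hypothesis on $\omega_\nu(Q)$, this limit annihilates all functions in $C_c^\infty(\R^n)$ with zero integral. It also gives mass at least $\kappa$ to $\overline Q$. Therefore $\sigma_\infty=c\,\mathcal H^n|_V$ with $c>0$.

\vspace{2mm}
\noindent\textit{Step 2: an energy estimate.}
Call a sequence of affine functions $w_j$ on $\RN$ \emph{tame} if the numbers
\[
e_j|\nabla w_j|\qquad\text{and}\qquad\int\frac{w_j(y)^2}{(1+|y|)^{n+3}}\,d\sigma_j(y)
\]
are bounded. In the rest of this proof, constants may depend on the sequences involved, but not on $j$. We claim that, for a tame sequence and every $R\geq1$:
\begin{enumerate}[label=(\roman*)]
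\item $\sup_j\,[w_j]_{\sigma_j|_{B_R}}<\infty$.
\item If $w_j\sigma_j\to0$ weakly, then $\int_{B_R}w_j^2\,d\sigma_j\to0$.
\end{enumerate}

Consider the symmetric form
\[
\DD_j(v,\varphi)=\frac12\iint k_j(x-y)\big(v(x)-v(y)\big)\big(\varphi(x)-\varphi(y)\big)\,d\sigma_j(x)\,d\sigma_j(y),
\]
for which $\DD_j(v,v)\approx[v]_{\sigma_j}^2$. As $w_j$ is affine, \eqref{eq:gamma} shows that every test function $\varphi$ for $\sigma_j$ in $B_{1/\eta_j}$ satisfies
\begin{equation}\label{eq:almost}
|\DD_j(w_j,\varphi)|=|\nabla w_j\cdot\RR_{k_j}(\sigma_j,\varphi)|\lesssim\eta_j^{1/2}\|\varphi\|_{\sigma_j,1}.
\end{equation}
We also have two tail bounds. If $\varphi$ is a test function in $B_{2R}$, $|y|\geq4R$ and $t\geq1$, then
\begin{equation}\label{eq:tails}
\Big|\int k_j(x-y)\varphi(x)\,d\sigma_j(x)\Big|\lesssim_R\frac{\|\varphi\|_{L^1(\sigma_j)}}{|y|^{n+2}},\qquad
\int_{|x|>t}\frac{|w_j(x)|}{|x|^{n+2}}\,d\sigma_j(x)\lesssim t^{-1/2}.
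\end{equation}
The first comes from the cancellation of $\varphi$, and the second from Cauchy--Schwarz.

Take $\zeta\in C_c^\infty(B_{2R})$ with $\chi_{B_R}\leq\zeta\leq1$. By Step 1, the means $m_j=\int\zeta^2w_j\,d\sigma_j/\int\zeta^2\,d\sigma_j$ are defined and bounded for large $j$. So $v_j=w_j-m_j$ is tame, and $\zeta^2v_j$ is a test function. Expanding the products gives the identity
\[
\DD_j(\zeta v_j,\zeta v_j)=\DD_j(v_j,\zeta^2v_j)+J_j,
\]
where
\[
J_j=\frac12\iint k_j(x-y)\big(\zeta(x)-\zeta(y)\big)^2v_j(x)v_j(y)\,d\sigma_j(x)\,d\sigma_j(y).
\]
Since $\zeta$ is bounded and Lipschitz, $\|\zeta^2v_j\|_{\sigma_j,1}\lesssim_R\|\zeta v_j\|_{\sigma_j,1}\lesssim_R1+[\zeta v_j]_{\sigma_j}$. Using \eqref{eq:almost} and absorbing one term, we obtain for large $j$
\begin{equation}\label{eq:cacc}
[\zeta v_j]_{\sigma_j}^2\lesssim_R\eta_j^{1/2}+|J_j| .
\end{equation}

For $0<s\leq1$ and $t\geq4R$, split $J_j$ into three parts by inserting the factors
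\[
1-\theta\Big(\frac{|x-y|}s\Big),\qquad\theta\Big(\frac{|x|}t\Big)+\theta\Big(\frac{|y|}t\Big),\qquad\theta\Big(\frac{|x-y|}s\Big)-\theta\Big(\frac{|x|}t\Big)-\theta\Big(\frac{|y|}t\Big).
\]
The integrand of $J_j$ vanishes unless $x$ or $y$ lies in $B_{2R}$, and its kernel is $\lesssim_R|x-y|^{1-n}$. So the first part is $\lesssim_Rs\int_{B_{4R}}v_j^2\,d\sigma_j\lesssim_Rs$. The second part is $\lesssim_Rt^{-1/2}$, by \eqref{eq:tails} applied to $\zeta^2v_j$ and $v_j$. In the third part the kernels are continuous, vanish outside $B_{2t}\times B_{2t}$, and converge uniformly as $j\to\infty$. They are integrated against $(v_j\sigma_j)\otimes(v_j\sigma_j)$, whose variation on compact sets is bounded. Thus $J_j$ is bounded, and \eqref{eq:cacc} gives (i).

If $w_j\sigma_j\to0$ weakly, then $m_j\to0$. So $v_j\sigma_j$ and its tensor square tend weakly to $0$, and the third part tends to $0$. As $s$ and $t$ are arbitrary, $J_j\to0$. By \eqref{eq:cacc},
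\[
\sigma_j(B_{3R}\setminus B_{2R})\int_{B_R}v_j^2\,d\sigma_j\lesssim_R[\zeta v_j]_{\sigma_j}^2\to0 .
\]
The first factor stays away from $0$ by Step 1, which proves (ii).

\vspace{2mm}
\noindent\textit{Step 3: the limit equation.}
The normalized heights $u_j=h_{a_j}/e_j$ are tame, since
\begin{equation}\label{eq:norm}
\int\frac{u_j(y)^2}{(1+|y|)^{n+3}}\,d\sigma_j(y)=1 .
\end{equation}
By Cauchy--Schwarz and the Riesz representation theorem, a subsequence of $u_j\sigma_j$ converges weakly to $u\sigma_\infty$ for some $u$ with $\int u^2(1+|y|)^{-n-3}\,d\sigma_\infty\leq1$.

Let $\varphi\in C_c^\infty(B_R)$ satisfy $\int\varphi\,d\sigma_\infty=0$. Choose $c_j\to0$ so that $\varphi_j=\varphi-c_j\zeta$ is a test function for $\sigma_j$. For $0<s\leq1$ put
\[
g_j^s(x)=\int k_j(x-y)\,\theta\Big(\frac{|x-y|}s\Big)\big(\varphi_j(x)-\varphi_j(y)\big)\,d\sigma_j(y),
\]
and define $g^s$ in the same way from $k,\varphi,\sigma_\infty$. By symmetry, Cauchy--Schwarz and (i),
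\[
\Big|\DD_j(u_j,\varphi_j)-\int u_jg_j^s\,d\sigma_j\Big|\lesssim_{\varphi,R}[u_j]_{\sigma_j|_{B_{4R}}}\Big(\iint_{\substack{x,y\in B_{4R}\\|x-y|\leq2s}}|x-y|^{1-n}\,d\sigma_j\,d\sigma_j\Big)^{1/2}\lesssim_{\varphi,R}s^{1/2}.
\]
Moreover, $\DD_j(u_j,\varphi_j)\to0$ by \eqref{eq:almost}. For fixed $s$ we have $g_j^s\to g^s$ locally uniformly, and \eqref{eq:tails} controls the tails of $\int u_jg_j^s\,d\sigma_j$ uniformly in $j$. Hence $|\int ug^s\,d\sigma_\infty|\lesssim_{\varphi,R}s^{1/2}$.

Since $k$ is even, for $x\in V$ we have
\[
g^s(x)=\frac c2\int_Vk(w)\,\theta\Big(\frac{|w|}s\Big)\big(2\varphi(x)-\varphi(x+w)-\varphi(x-w)\big)\,d\mathcal H^n(w).
\]
By this formula and \eqref{eq:tails}, $|g^s(x)|\lesssim_{\varphi,R}(1+|x|)^{-n-2}$ on $V$, uniformly in $s$. Identify $V$ linearly with $\R^n$ in such a way that $k(w)=|w|^{-n-1}$. As $s\to0$, the function $g^s$ tends to a positive multiple of $(-\Delta)^{1/2}\varphi$. Dominated convergence gives
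\begin{equation}\label{eq:limit}
\int_{\R^n}u\,(-\Delta)^{1/2}\varphi\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\R^n)\text{ with }\int\varphi\,dx=0 .
\end{equation}

\vspace{2mm}
\noindent\textit{Step 4: the limit is affine.}
A Schwartz function $\varphi$ with zero integral satisfies $|(-\Delta)^{1/2}\varphi(x)|\leq C_\varphi(1+|x|)^{-n-2}$, where $C_\varphi$ is controlled by a Schwartz seminorm. Indeed, for $|x|\geq1$ and up to rapidly decaying terms, $(-\Delta)^{1/2}\varphi(x)$ is a multiple of $\int_{|y-x|\geq|x|/2}\varphi(y)|x-y|^{-n-1}\,dy$, from which we may subtract $|x|^{-n-1}\int\varphi\,dy=0$. As $\int|u|(1+|x|)^{-n-2}\,dx<\infty$, \eqref{eq:limit} extends by density to all such $\varphi$.

Every $\psi$ with $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$ equals $(-\Delta)^{1/2}\varphi$ for one of these $\varphi$. So $\widehat u$ is supported at the origin, and $u$ is a polynomial. Its degree is at most one because $\int u^2(1+|x|)^{-n-3}\,dx<\infty$. In the original coordinates, $u(y)=p(y')$ a.e.\ on $V$ for some affine function $p$.

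\vspace{2mm}
\noindent\textit{Step 5: the contradiction.}
Let $b_j=a_j+e_jp$, which belongs to $\mathcal A(P,a_j)$ for large $j$. The sequence $w_j=h_{b_j}/e_j=u_j-p\circ\pi$ is tame, and $w_j\sigma_j\to0$ weakly. The points $z_j=z(P,b_j)$ are bounded, and
\[
\frac{E(P,b_j)}{e_j^2}=\frac12\int\frac{w_j(y)^2}{\big(\frac12+|y-z_j|\big)^{n+3}}\,d\sigma_j(y).
\]
By (ii), the integral over $B_R$ tends to $0$. For large $R$, the weight outside $B_R$ is at most $(1+C/R)(1+|y|)^{-n-3}$. Also $\int_{B_R^c}p(y')^2(1+|y|)^{-n-3}\,d\sigma_j\leq C/R$. So \eqref{eq:norm} gives
\[
\limsup_{j\to\infty}\frac{E(P,b_j)}{e_j^2}\leq\frac12\Big(1+\frac CR\Big)\Big(1+\frac C{\sqrt R}\Big)^2,
\]
with $C$ independent of $R$. For large $R$ this is less than $3/4$, contrary to the choice of the counterexamples.
\end{proof}

\section{The stopping time construction}\label{sec:stop}

Let $\sigma,f,B$ be as in the Main Lemma, and let $\nu=\pi\sharp\sigma$. The parameters are chosen in the following order, each depending on the previous ones: a small $\eta\leq\kappa/16$, a large integer $N$, a small $\rho\in\{2^{-i}:i\geq1\}$, and finally $\delta$ and $\ve$.

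Let $\Top$ be the family of dyadic cubes $Q$ with $\ell(Q)=\rho$ and $(c_Q,0)\in(1-\kappa)B$. Note that $\sum_{Q\in\Top}|Q|\lesssim1$. We construct, one generation at a time, a family $\Tree$ of dyadic cubes and an affine function $a_Q$ for each of them. We abbreviate
\[
E(Q)=E(Q,a_Q),\qquad W_Q=W(Q,a_Q),\qquad z_Q=z(Q,a_Q),\qquad h_Q=h_{a_Q}.
\]
We also let $N(Q)$ be the number of cubes $R\in\Tree$ with $R\supsetneq Q$ and $\omega_\nu(R)>\eta$.

\begin{defin}[Good cubes and stopping cubes]
The cubes of $\Top$ belong to $\Tree$, with $a_Q=0$. A cube $Q\in\Tree$ belongs to $\Good$ if:
\begin{enumerate}[label=(G\arabic*)]
\item $\nu(Q)\geq\kappa|Q|$.
\item $|\nabla a_Q|\leq2\kappa$.
\item $E(Q)\leq\eta$.
\item $\sigma(W_Q)\leq\eta|Q|$.
\item $N(Q)\leq N$.
\end{enumerate}
In that case we add each child $P$ of $Q$ to $\Tree$, and we let $a_P$ be a minimizer of $E(P,\cdot)$ in $\mathcal A(P,a_Q)$. We set $\Stop=\Tree\setminus\Good$.
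\end{defin}

The cubes of $\Stop$ are pairwise disjoint, and $|\nabla a_Q|\leq3\kappa\leq1$ for all $Q\in\Tree$. Put
\[
\Sigma=\sum_{Q\in\Tree}E(Q)|Q|,\qquad W=\bigcup_{Q\in\Tree}W_Q .
\]
The next two lemmas show that both are small.

\begin{lemm}\label{lem:sum}
We have $\Sigma\lesssim_{\eta,N}\ve+\rho^{\alpha/2}+\delta\rho^{-n-2}$.
\end{lemm}

\begin{proof}
Let $Q\in\Good$ and $B_Q=B(z_Q,M\ell(Q))$. This ball contains $\pi^{-1}(Q)\setminus W_Q$, so $\sigma(B_Q)\geq(\kappa-\eta)|Q|\geq|Q|/M$. When we pass from a cube $R$ to a child, the point $z_R$ moves by at most $C\ell(R)$. Hence $\dist(z_Q,B^c)\geq\kappa-C\rho\geq2\sqrt{M\rho}$ if $\rho$ is small, and hypothesis (c) applies to $B_Q$. Let $k$ be the kernel it provides, and let $\gamma(Q)=\gamma_k(Q,a_Q)$. For a suitable test function $\varphi_Q$ in $B_Q$ with $\|\varphi_Q\|_{\sigma,\ell(Q)}\leq1$, we have
\[
\gamma(Q)^2|Q|\lesssim_\eta\Big|\int f\varphi_Q\,d\sigma\Big|^2+\ell(Q)^{\alpha/2}|Q| .
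\]
By Lemma \ref{lem:bessel}, $\sum_{Q\in\Good}\gamma(Q)^2|Q|\lesssim_\eta\ve+\rho^{\alpha/2}$.

Now set $\widetilde E(Q)=(2C_3)^{-N(Q)}E(Q)$. Every child $P$ of a good cube $Q$ satisfies
\[
\widetilde E(P)\leq\tfrac34\widetilde E(Q)+M\gamma(Q)^2 .
\]
Indeed, if $\omega_\nu(Q)\leq\eta$, then $N(P)=N(Q)$ and we apply the Key Lemma. Otherwise $N(P)=N(Q)+1$ and we apply \eqref{eq:trivial}. Multiplying by $|P|$, summing over each generation and iterating, we find
\[
\sum_{Q\in\Tree}\widetilde E(Q)|Q|\leq4\sum_{Q\in\Top}E(Q)|Q|+4M\sum_{Q\in\Good}\gamma(Q)^2|Q| .
\]
If $Q\in\Top$, then $B$ meets $\R^n\times\{0\}$, so $|y_{n+1}|\leq2$ on $B$ and $E(Q)\leq2\delta\rho^{-n-2}$. Since $N(Q)\leq N+1$ throughout $\Tree$, the lemma follows.
\end{proof}

\begin{lemm}\label{lem:W}
We have $\sigma(W)\lesssim_\eta\Sigma+\delta/\rho$.
\end{lemm}

\begin{proof}
Given $y\in W$, take a cube $Q\in\Tree$ of largest side length with $y\in W_Q$. If $Q\in\Top$, then $|y_{n+1}|>\rho$, and such points have total mass at most $\delta/\rho$. Otherwise, let $R$ be the parent of $Q$. Then $y'\in MQ\subset MR$ and $y\notin W_R$, so $|h_R(y)|\leq\ell(R)$. Thus $|y-z_Q|\leq CM\ell(Q)$ and $|h_Q(y)|>\ell(Q)$. By Chebyshev's inequality, the points with these two properties have mass $\lesssim_\eta E(Q)|Q|$. We conclude by summing over $Q$.
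\end{proof}

\section{The control of the slopes and the conclusion of the proof}\label{sec:end}

\subsection{The cubes with large slope}
We first compare the planes of nearby good cubes. Here and in Lemma \ref{lem:slope}, the implicit constants do not depend on $\eta$.

\begin{lemm}\label{lem:compare}
Let $\eta$ be small enough, depending on $\kappa$. If $Q,P\in\Good$, $\ell(Q)\leq\ell(P)\leq2\ell(Q)$ and $Q\subset10P$, then
\[
\sup_{10Q}|a_Q-a_P|\lesssim_\kappa\big(E(Q)+E(P)\big)^{1/2}\ell(Q).
\]
\end{lemm}

\begin{proof}
Write $\ell=\ell(Q)$, $b=a_Q-a_P$ and $m=\sup_Q|b|$. As $b$ is affine, it suffices to bound $m$. Let $0<s<1/2$ and
\[
X=\big\{y\in\pi^{-1}(Q):\ |h_Q(y)|\leq s\ell,\ |h_P(y)|\leq\ell(P)\big\}.
\]
By (G1), (G3), (G4) and Chebyshev's inequality, $\sigma(X)\geq(\kappa-C\eta s^{-2})|Q|$.

If the set $Z=\{x\in Q:|b(x)|<sm\}$ is not empty, then $|\nabla b|\gtrsim m/\ell$, so $Z$ lies in a slab of width $Cs\ell$. Hence $X\cap\pi^{-1}(Z)$ is covered by $Cs^{1-n}$ balls of radius $s\ell$, and it has mass at most $Cs|Q|$. Choosing first $s$ and then $\eta$ small in terms of $\kappa$, we get $\sigma(X\setminus\pi^{-1}(Z))\geq\kappa|Q|/2$. The set $X$ lies within distance $C\ell$ of both $z_Q$ and $z_P$. Therefore
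\[
\frac\kappa2|Q|\,s^2m^2\leq\int_X|h_Q-h_P|^2\,d\sigma\lesssim\big(E(Q)+E(P)\big)\ell^2|Q|.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem:slope}
If $\eta$ is small enough, depending on $\kappa$, then the cubes of $\Stop$ for which \textup{(G2)} fails have total Lebesgue measure $\lesssim_\kappa\Sigma$.
\end{lemm}

\begin{proof}
We glue the functions $a_Q$ into a function with small gradient in $L^2$. For each dyadic generation, take a smooth partition of unity $\{\phi_Q\}$ of $\R^n$ with $\supp\phi_Q\subset\frac54Q$ and $|\nabla^i\phi_Q|\lesssim\ell(Q)^{-i}$ for $i\leq2$. Let $\mathcal N$ be the family of dyadic cubes $Q$ contained in $5Q^*$ for some good cube $Q^*$ of the same side length. We fix one such $Q^*$ for each $Q\in\mathcal N$. For $Q\in\mathcal N$ with $\ell(Q)<\rho$, put
\[
\psi_Q=\phi_Q\sum_{P:\ \ell(P)=2\ell(Q)}\phi_P\,(a_{Q^*}-a_{P^*}).
\]
Only the cubes $P$ whose closure meets $\overline Q$ contribute. These do belong to $\mathcal N$: the parent $R$ of $Q^*$ is good and $Q\subset5Q^*\subset3R$, so $P\subset5R$. They also satisfy $Q^*\subset10P^*$.

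Let $t_Q^2$ be the maximum of $E(Q^*)+E(P^*)$ over these $P$. Then $t_Q^2\leq2\eta$, and $\sum t_Q^2|Q|\lesssim\Sigma$ because each good cube is used a bounded number of times. By Lemma \ref{lem:compare},
\[
|\nabla^i\psi_Q|\lesssim_\kappa t_Q\,\ell(Q)^{1-i}\qquad\text{for }i=0,1,2 .
\]
So the series $F=\sum_Q\psi_Q$ converges uniformly. Each partial derivative of $\psi_Q$ is $C(\kappa)t_Q$ times a function of $\Psi_2(Q)$, and so \eqref{eq:LP} gives
\begin{equation}\label{eq:F}
\int_{\R^n}|\nabla F|^2\,dx\lesssim_\kappa\Sigma .
\end{equation}

Fix $R\in\Good$ and a dyadic length $s$ with $\ell(R)\leq s\leq\rho$. The ancestor of $R$ of side $s$ is good, so all the cubes $Q$ of side $s$ with $\supp\phi_Q\cap R\neq\emptyset$ are in $\mathcal N$. Thus $F_s=\sum_{\ell(Q)=s}\phi_Qa_{Q^*}$ is defined on $R$. On $R$ we have $F_\rho=0$, and $\sum_{\ell(Q)=s}\psi_Q=F_s-F_{2s}$ for $s<\rho$. By telescoping and Lemma \ref{lem:compare},
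\[
|F-a_R|\leq|F_{\ell(R)}-a_R|+\sum_{\ell(Q)<\ell(R)}|\psi_Q|\lesssim_\kappa\eta^{1/2}\ell(R)\qquad\text{on }R .
\]
By the divergence theorem, the mean of $\nabla F$ on $R$ differs from $\nabla a_R$ by at most $C(\kappa)\eta^{1/2}\leq\kappa/2$. Hence $|\nabla a_R|>\kappa$ implies $\int_R|\nabla F|^2\,dx\geq\kappa^2|R|/4$.

If (G2) fails for a cube of $\Stop$, then its parent is a good cube $R$ with $|\nabla a_R|>\kappa$. We sum over the maximal cubes $R$ of this kind and use \eqref{eq:F}.
\end{proof}

\subsection{The conclusion of the proof of the Main Lemma}
Let $G$ be the set of points $y\notin W$ such that $y'$ lies in a cube of $\Top$ and in no cube of $\Stop$. For such $y$, every dyadic cube of side at most $\rho$ containing $y'$ is good.

We first show that $G$ lies on a graph. Let $x,y\in G$ and $d=|x'-y'|$. If $4\eta d>\rho$, then $|x_{n+1}-y_{n+1}|\leq2\rho\leq8\eta d$, because $x,y\notin W$. If $0<4\eta d\leq\rho$, take the good cube $Q\ni x'$ with $4\eta d\leq\ell(Q)<8\eta d$. Then $x',y'\in MQ$ and $x,y\notin W_Q$, so
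\[
|x_{n+1}-y_{n+1}|\leq|\nabla a_Q|\,d+2\ell(Q)\leq(2\kappa+16\eta)d\leq3\kappa d .
\]
If $d=0$, the same argument with arbitrarily small cubes gives $x=y$. By McShane's extension theorem, $G$ is contained in the graph $\Gamma$ of a $3\kappa$-Lipschitz function on $\R^n$.

It remains to estimate
\begin{equation}\label{eq:split}
\sigma(\RN\setminus G)\leq\sigma(W)+\nu\Big(\R^n\setminus\bigcup_{Q\in\Top}Q\Big)+\sum_{Q\in\Stop}\sigma\big(\pi^{-1}(Q)\setminus W_Q\big).
\end{equation}
The first term is bounded in Lemma \ref{lem:W}. In the second, the points with $|y_{n+1}|>\rho$ contribute at most $\delta/\rho$. If $\rho$ is small, the remaining points of $B$ lie in boxes $Q\times[-\rho,\rho]$, where $Q$ is dyadic, $\ell(Q)=\rho$ and $Q\times\{0\}\subset(1+\kappa)B\setminus(1-2\kappa)B$. Each box has mass $\lesssim|Q|$. Since $n\geq2$, every hyperplane section of this annulus has area $\lesssim\kappa$. So the second term is $\lesssim\kappa+\delta/\rho$.

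In the last sum, the cubes for which (G1) fails contribute at most $\kappa\sum_{Q\in\Stop}|Q|\lesssim\kappa$. Every other cube contributes $\lesssim|Q|$, because $\pi^{-1}(Q)\setminus W_Q\subset B(z_Q,C\ell(Q))$. We bound the total Lebesgue measure of these cubes according to the condition that fails.
\begin{itemize}
\item For (G2) it is $\lesssim_\kappa\Sigma$, by Lemma \ref{lem:slope}.
\item For (G3) it is at most $\Sigma/\eta$.
\item If (G4) fails for $Q$, then the Hardy--Littlewood maximal function of $\pi\sharp(\sigma|_W)$ is $\gtrsim\eta M^{-n}$ on $Q$. So the total is $\lesssim_\eta\sigma(W)$.
\item If (G5) fails for $Q$, then $\mathcal S\nu>\eta\sqrt N$ on $Q$. By Lemma \ref{lem:weak}, the total is $\lesssim_\eta N^{-1/2}$.
\end{itemize}
Inserting these bounds in \eqref{eq:split} and using Lemmas \ref{lem:sum} and \ref{lem:W}, we obtain
\[
\sigma(\RN\setminus\Gamma)\leq C\kappa+C(\eta)N^{-1/2}+C(\kappa,\eta,N)\big(\ve+\rho^{\alpha/2}+\delta\rho^{-n-2}\big).
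\]
The parameter $\eta$ has been fixed in terms of $\kappa$. We now take $N$ large, then $\rho$ small, and then $\delta$ and $\ve$ small, so that the last two terms add up to at most $\kappa$. The Main Lemma follows, and with it Theorem \ref{thm:main}.\qed

\section{The dependence on the diameter of the support}\label{sec:diam}

We show that $\lambda,\delta,\ve$ cannot all be chosen in terms of $n,\Lambda,\alpha,C_h,\tilde\alpha,C_0,C_1$ alone, even if one only asks for $\mu(B\cap\Gamma)>0$ with $\Gamma$ uniformly rectifiable. The reason is that hypothesis (3) allows a distant mass to create a very large field on $B$. A tiny perturbation of the identity matrix can then cancel the field of the mass inside $B$.

Fix $\lambda,\delta,\ve,\tilde\alpha\in(0,1)$ and let $B=B(0,\lambda)$. Let $g_1$ and $g_2$ be fixed smooth probability densities on $\R^n$ and $\R$, supported within distance $1/2$ of the origin. Put $t=\delta\lambda$ and
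\[
d\mu_0=g_1(y'/\lambda)\,t^{-1}g_2(y_{n+1}/t)\,dy,\qquad\mu_1=|p|^{n+\tilde\alpha/2}\delta_p,\qquad\mu=\mu_0+\mu_1,
\]
where $\delta_p$ is the Dirac mass at a point $p$ which tends to infinity. For large $|p|$, hypotheses (1), (2), (3) and (5) hold with a dimensional constant $C_0$.

Let $u_0$ and $u_1$ be the Newtonian potentials of $\mu_0$ and $\mu_1$, and let $\zeta\in C_c^\infty(2B)$ equal $1$ on $B$. Define
\[
u=u_1+(1-\zeta)u_0,\qquad A=Id+\frac{\nabla(\zeta u_0)\otimes\nabla u}{|\nabla u|^2}\ \text{ on }2B,\qquad A=Id\ \text{ elsewhere}.
\]
On $2B$ we have $|\nabla u|\approx|p|^{\tilde\alpha/2}\to\infty$, while $\nabla^2u$ stays bounded. So $A\to Id$ in $C^1$, and \eqref{eq:A} eventually holds with $\Lambda=2$ and $C_h=1$. By construction $A\nabla u=\nabla(u_0+u_1)$, so $L_Au=\mu$. As $u$ vanishes at infinity, it is the single layer potential of $\mu$. Thus $T\mu=\nabla u_1$ on $B$, where its oscillation is $\lesssim|p|^{\tilde\alpha/2-1}$. This gives (6) for large $|p|$.

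The Riesz transform is bounded on $L^2(\mu_0)$ with a dimensional bound, because $\mu_0$ is dominated by a dimensional multiple of an average of Lebesgue measures on parallel hyperplanes. By Lemma \ref{lem:kernel}(c), on $B\times B$ the kernel $K$ differs from a multiple of the Riesz kernel by at most $C|x-y|^{\alpha-n}+C\|A-Id\|_\infty|x-y|^{-n}$. Since $\mu_0$ has bounded density and does not depend on $p$, Schur's test gives (4) for large $|p|$, with $C_1=C_1(n,\alpha)$.

So all six hypotheses hold. However, $\mu|_B$ is absolutely continuous with respect to Lebesgue measure on $\RN$, and so it gives no mass to any uniformly $n$-rectifiable set.

\end{document}
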